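\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ww}{\mathbb{W}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\om}{\omega}
\newcommand{\be}{\beta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The quantum Granirer--Leinert theorem]{A short proof of the
Granirer--Leinert theorem for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Runde and Viselter proved that the $w^*$-topology and the strict topology
agree on the unit sphere of the universal measure algebra of a locally
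compact quantum group. We obtain this theorem, in a stronger quantitative
form, by truncating one orthogonal expansion. We also give short proofs of
their theorems on square roots, co-amenability and the separation property,
the last without its additional hypothesis.
\end{abstract}

\maketitle

\section*{Introduction}

For normalized positive-definite functions on a locally compact group,
$w^*$-convergence forces uniform convergence on compact sets. This was
discovered by Ra\u{\i}kov \cite{Raikov} and Yoshizawa \cite{Yoshizawa}, and
extended to the unit sphere of the Fourier--Stieltjes algebra by Granirer and
Leinert \cite{GL}. Answering a question of Hu, Neufang and Ruan \cite{HNR},
Runde and Viselter \cite[Theorem 4.2]{RV} showed that, for every locally
compact quantum group $\G$, if $\mu_\be\to\mu$ in the $w^*$-topology of
$C_0^{\mathrm u}(\G)^*$ and $\|\mu_\be\|\to\|\mu\|$, then
\[
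\|\mu_\be*\om-\mu*\om\|\to0\quad\text{and}\quad
\|\om*\mu_\be-\om*\mu\|\to0\qquad(\forall\om\in L^1(\G)).
\]
We regard this result, with its expanded form \cite[Theorem 4.6]{RV}, as the
main theorem of \cite{RV}. For a later application see Krajczok and Skalski
\cite{KS}.

The proof in \cite{RV}, which is the only one we know of, makes two successive
approximations. The functionals $\mu_\be$ are first cut down, uniformly, by an
approximate identity. This rests on Effros's theorem \cite{Effros} that
$|\mu_\be|\to|\mu|$ in the $w^*$-topology. The cut-down functionals are then
handled by finite-rank approximation, using that the regular co-representation
is a multiplier of $C_0^{\mathrm u}(\G)\otimes\mathcal K(L^2(\G))$.

In Section \ref{sec:top} we use neither of these facts. We compress the
convolution to a finite matrix, and Pythagoras' theorem bounds the error in
terms of $\|\mu_\be\|$ and the value of $\mu_\be$ at one fixed element. Both
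numbers converge by hypothesis. The same computation gives an estimate when the
norms do not converge. Finite-rank compression is the familiar way to prove the
Kadec--Klee property of the trace class (see Arazy \cite{Arazy} and Lennard
\cite{Lennard}), and our error bound is a relative of Winter's gentle
measurement lemma \cite{Winter}. The other conditions of \cite[Theorem 4.6]{RV}
then follow from density arguments. In particular, the duality of
non-commutative $L^p$-spaces and the Tomita algebra, used in \cite{RV}, are not
needed.

Sections \ref{sec:root}--\ref{sec:sep} treat the other three principal theorems
of \cite{RV}: the quantum versions of Godement's theorems \cite{Godement} on
square roots and on amenability, and the separation property for compact
quantum subgroups. Section \ref{sec:top} does not depend on them. No result of
\cite{RV} is assumed anywhere.

\section{Preliminaries}

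Inner products are linear in the first variable,
$\om_{\xi,\eta}(x):=\ip{x\xi}{\eta}$ and $\om_\xi:=\om_{\xi,\xi}$. For a
functional $\nu$ we put $(a\nu)(x):=\nu(xa)$ and $(\nu a)(x):=\nu(ax)$.
Functionals and nondegenerate $*$-homomorphisms are extended to multiplier
algebras without change of notation. If a $C^*$-algebra is in its universal
representation, each bounded functional $\nu$ on it has the form
$\om_{\xi,\eta}$ with $\|\xi\|\|\eta\|=\|\nu\|$
\cite[Sections III.2, III.4]{T}.

\subsection{Locally compact quantum groups}

The facts below are from Kustermans and Vaes \cite{KV1,KV2} and Kustermans
\cite{Kus}. Throughout, $\G$ is a locally compact quantum group, and hats refer
to its dual. The algebra $L^\infty(\G)$ is in standard form on $L^2(\G)$, so its
normal states are vector states. Write $A:=C_0^{\mathrm u}(\G)$, and let
$\pi:A\to C_0(\G)$ be the reducing map. We have isometric inclusions
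$L^1(\G)\subseteq C_0(\G)^*\subseteq A^*$, and $L^1(\G)$ is an ideal in the
convolution algebra $A^*$ \cite[Proposition 8.3]{Daws}.

Let $\WW\in M(A\otimes\hat A)$ be the universal left regular co-representation,
$\Ww:=(\id\otimes\hat\pi)(\WW)$ and $W:=(\pi\otimes\id)(\Ww)$. These are
unitaries. The proof of the main theorem uses three facts.
\begin{itemize}
\item[(F1)] The slices $(\id\otimes\rho)(\Ww)$, $\rho\in B(L^2(\G))_*$, belong
to $A$. They form a dense subspace of it.
\item[(F2)] $(\nu*\om)(x)=(\nu\otimes\om)(\Ww^*(1\otimes x)\Ww)$ for
$\nu\in A^*$, $\om\in L^1(\G)$ and $x\in C_0(\G)$.
\item[(F3)] The unitary antipode $R$ is a $*$-anti-automorphism of $A$. The map
$\nu\mapsto\nu\circ R$ preserves $L^1(\G)$ and reverses convolution products.
\end{itemize}

For $\nu\in A^*$ and $\hat\nu\in\hat A^*$ set
\[
\Theta(\nu):=(\nu\otimes\id)(\WW),\qquad
\lambda(\nu):=(\nu\otimes\id)(\Ww),\qquad
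\hat\lambda(\hat\nu):=(\pi\otimes\hat\nu)(\WW^*).
\]
These maps are injective contractive homomorphisms. The spaces
$\Theta(L^1(\G))$, $\lambda(L^1(\G))$ and $\hat\lambda(L^1(\hat\G))$ are dense
subspaces of $\hat A$, $C_0(\hat\G)$ and $C_0(\G)$, respectively. The algebra
$A^*$ acts contractively on $L^\infty(\G)$ by
$\om(\nu\cdot a):=(\om*\nu)(a)$ and $\om(a\cdot\nu):=(\nu*\om)(a)$. The
elements $\om\cdot b$, with $\om\in L^1(\G)$ and $b\in C_0(\G)$, form a total
subset of $C_0(\G)$, and so do the elements $b\cdot\om$.

\subsection{The spaces $L^p(\G)$}

Let $\varphi$ be the left Haar weight and $\Lambda:\N_\varphi\to L^2(\G)$ its
GNS map. Denote by $\I$ the dense subspace of those $\om\in L^1(\G)$ for which
there is $\xi_\om\in L^2(\G)$ with $\om(y^*)=\ip{\xi_\om}{\Lambda(y)}$ for all
$y\in\N_\varphi$. Then $\hat\Lambda(\lambda(\om))=\xi_\om$, and $\lambda(\I)$ is
a $\sigma$-strong$^*$--norm core for $\hat\Lambda$. The dual statements hold for
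$\hat\I$. For $\nu\in A^*$ and $\om\in\I$,
\begin{equation}\label{eq:xi}
\nu*\om\in\I\quad\text{and}\quad\xi_{\nu*\om}=\lambda(\nu)\xi_\om .
\end{equation}
We recall the verification from \cite[Section 3]{RV}. If
$y=\hat\lambda(\hat\om)$ with $\hat\om\in\hat\I$, and
$z:=\lambda(\nu)\lambda(\om)\in\N_{\hat\varphi}$, then
$(\nu*\om)(y^*)=\overline{\hat\om(z^*)}=\ip{\hat\Lambda(z)}{\Lambda(y)}$. Such
$y$ form a core for $\Lambda$, whence \eqref{eq:xi}.

Identifying $\om$ with $\xi_\om$ makes $(L^2(\G),L^1(\G))$ a compatible couple
with intersection $\I$. For $1<p<2$, the (left) space $L^p(\G)$ is its complex
interpolation space of exponent $\frac2p-1$
\cite[Theorems 3.3, 3.7]{Caspers}. Hence, for $1\le p\le2$, the space $\I$ is
dense in $L^p(\G)$ and $\|\om\|_p\le\max(\|\om\|,\|\xi_\om\|)$. Moreover, two
bounded operators, or functionals, on $L^1(\G)$ and $L^2(\G)$ that agree on
$\I$ induce one on $L^p(\G)$, of norm at most the larger of their norms
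\cite[Chapter 4]{BL}. By \eqref{eq:xi}, left convolution by $\nu\in A^*$ is thus
defined on $L^p(\G)$, with norm at most $\|\nu\|$.

\subsection{Positive-definite functions}

The antipode defines an involution $\om\mapsto\om^*$ on a dense subalgebra
$L^1_*(\G)$ of $L^1(\G)$, which is normed by
$\|\om\|_*:=\max(\|\om\|,\|\om^*\|)$. One has
$\lambda(\om^*)=\lambda(\om)^*$ and $\om^*(1)=\overline{\om(1)}$. An element
$x\in L^\infty(\G)$ is \emph{positive definite} if $(\om^**\om)(x^*)\ge0$ for all
$\om\in L^1_*(\G)$. We call $\G$ \emph{co-amenable} if $C_0(\G)^*$ has a unit
$\epsilon$; equivalently, if $\pi$ is injective \cite{BT}. Then $\epsilon$ is a
state and $\Theta(\epsilon)=1$. For co-amenable $\G$, the Bochner theorem of
Daws and Salmi \cite[Lemma 1, Theorem 15]{DS} says that the positive-definite
elements are exactly the $x=\hat\lambda(\hat\mu)$ with $\hat\mu\in\hat A^*_+$.
For such $x$,
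\begin{equation}\label{eq:pd}
\om(x^*)=\hat\mu(\Theta(\om))\quad(\forall\om\in C_0(\G)^*),\qquad
\|x\|=\|\hat\mu\|,
\end{equation}
the latter because $\|x\|\le\|\hat\mu\|=\epsilon(x)\le\|x\|$. The Bochner
theorem is not used in Theorems \ref{thm:main} and \ref{thm:equiv}.

\section{Comparison of topologies}\label{sec:top}

\begin{defn}
A net $(\mu_\be)$ in $A^*$ converges \emph{strictly} to $\mu$ if
$\mu_\be*\om\to\mu*\om$ and $\om*\mu_\be\to\om*\mu$ in norm for each
$\om\in L^1(\G)$.
\end{defn}

The last sentence of the following theorem is \cite[Theorem 4.2]{RV}.

\begin{thm}\label{thm:main}
Let $\mu_\be\to\mu$ in the $w^*$-topology of $A^*$, with
$r:=\limsup_\be\|\mu_\be\|<\infty$. For every state $\om\in L^1(\G)$,
\begin{equation}\label{eq:main}
\limsup_\be\|\mu_\be*\om-\mu*\om\|\le2\sqrt{r^2-\|\mu\|^2},
\end{equation}
and the same bound holds for $\om*\mu_\be-\om*\mu$. In particular, if
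$\|\mu_\be\|\to\|\mu\|$, then $\mu_\be\to\mu$ strictly.
\end{thm}

\begin{proof}
Let $A$ act on $K$ by its universal representation. Write $\om=\om_\zeta$, and
choose an orthonormal basis $(e_i)$ of $L^2(\G)$. Define an isometry
$V:K\to K\otimes L^2(\G)$ by
\[
V\xi:=\Ww(\xi\otimes\zeta)=\sum_i v_i\xi\otimes e_i,
\qquad v_i:=(\id\otimes\om_{\zeta,e_i})(\Ww).
\]
By (F1), $v_i\in A$. For a finite set $F$ of indices, let $V_F\xi$ be the
partial sum over $F$. The positive contractions
$k_F:=V_F^*V_F=\sum_{i\in F}v_i^*v_i\in A$ increase strongly to $1$. Fix $F$ and
a contraction $a\in A$, and put $c:=k_Fak_F\in A$.

Let $\nu=\om_{\xi,\eta}\in A^*$, with $\|\xi\|\|\eta\|=\|\nu\|$. By (F2),
$(\nu*\om)(x)=\ip{(1\otimes x)V\xi}{V\eta}$. Replacing $V$ by $V_F$ in this
formula gives the functional
\[
\nu_F:=\sum_{i,j\in F}\nu(v_j^*v_i)\,\om_{e_i,e_j}.
\]
Since $|\nu(c)|=|\ip{ak_F\xi}{k_F\eta}|\le\|V_F\xi\|\|V_F\eta\|$, Pythagoras'
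theorem gives
\[
\|(V-V_F)\xi\|^2\|\eta\|^2=\|\nu\|^2-\|V_F\xi\|^2\|\eta\|^2
\le\|\nu\|^2-|\nu(c)|^2,
\]
and likewise with $\xi$ and $\eta$ interchanged. Therefore
\begin{equation}\label{eq:key}
\|\nu*\om-\nu_F\|\le\|(V-V_F)\xi\|\|\eta\|+\|\xi\|\|(V-V_F)\eta\|
\le2\sqrt{\|\nu\|^2-|\nu(c)|^2}.
\end{equation}

Now $(\mu_\be)_F\to\mu_F$ in norm, as the finitely many coefficients converge.
Applying \eqref{eq:key} to $\mu_\be$ and to $\mu$, we get
\[
\limsup_\be\|\mu_\be*\om-\mu*\om\|
\le2\sqrt{r^2-|\mu(c)|^2}+2\sqrt{\|\mu\|^2-|\mu(c)|^2}.
\]
As $F$ increases, $\mu(c)\to\mu(a)$, and $|\mu(a)|$ can be taken arbitrarily
close to $\|\mu\|$. This proves \eqref{eq:main}. By (F3), the bound for the
other side is \eqref{eq:main} for $\mu_\be\circ R$, $\mu\circ R$ and
$\om\circ R$. The last assertion follows because the states span $L^1(\G)$.
\end{proof}

The next result contains \cite[Corollary 4.5 and Theorem 4.6]{RV}.

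\begin{thm}\label{thm:equiv}
Let $(\mu_\be)$ be a bounded net in $A^*$, let $\mu\in A^*$, and fix
$p\in[1,2]$. Put $\nu_\be:=\mu_\be-\mu$, and consider these conditions, in which
$a$ ranges over $C_0(\G)$ and $\om$ over $L^1(\G)$:
\begin{enumerate}
\item $\nu_\be\to0$ in the $w^*$-topology;
\item $\lambda(\nu_\be)\to0$ in the strict topology of $M(C_0(\hat\G))$;
\item $\nu_\be\cdot a\to0$ and $a\cdot\nu_\be\to0$ in norm;
\item $\nu_\be*\om\to0$ and $\om*\nu_\be\to0$ weakly in $L^1(\G)$;
\item $(\nu_\be*\om)a\to0$ and $a(\nu_\be*\om)\to0$ in norm;
\item $(\nu_\be*\om)a\to0$ and $a(\nu_\be*\om)\to0$ weakly in $L^1(\G)$;
\item $\nu_\be\to0$ strictly;
\item $\nu_\be*f\to0$ in norm for every $f\in L^p(\G)$;
\item $\nu_\be*f\to0$ weakly for every $f\in L^p(\G)$.
\end{enumerate}
Condition \textup{(7)} implies all the others, and each of them implies
\textup{(1)}. If $\|\mu_\be\|\to\|\mu\|$, and in particular on the unit sphere
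of $A^*$, all nine are equivalent.
\end{thm}

\begin{proof}
As the net is bounded, each convergence need only be tested on a total set.
Assume (7). Then (4), (5) and (6) are immediate. Condition (2) follows from
$\lambda(\nu_\be)\lambda(\om)=\lambda(\nu_\be*\om)$, condition (3) from
$\nu_\be\cdot(\om\cdot b)=(\nu_\be*\om)\cdot b$, and in each case from the
corresponding identity on the other side. For $\om\in\I$, condition (2) gives
\[
\|\nu_\be*\om\|_p\le\max(\|\nu_\be*\om\|,\|\lambda(\nu_\be)\xi_\om\|)\to0,
\]
which yields (8) and (9).

Next, each of (2)--(9) implies that
\begin{equation}\label{eq:weak}
(\nu_\be*\om)(x)\to0\qquad(\forall\om\in L^1(\G),\ x\in C_0(\G)).
\end{equation}
This is clear for (3), (4) and (7). For (5) and (6), evaluate at $1$. For (8)
and (9), take $\om\in\I$ and $x=y^*$ with $y\in\hat\lambda(\hat\I)$. The
functionals $\rho\mapsto\rho(y^*)$ on $L^1(\G)$ and $\ip{\cdot}{\Lambda(y)}$ on
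$L^2(\G)$ agree on $\I$, so they induce a bounded functional on $L^p(\G)$, which
we apply to $\nu_\be*\om$. For (2), take $x=(\id\otimes\hat\om)(W)$ with
$\hat\om\in L^1(\hat\G)$, and use the first equality in
\[
(\nu_\be*\om)(x)=\hat\om\bigl(\lambda(\nu_\be)\lambda(\om)\bigr)
=\nu_\be\bigl((\id\otimes\lambda(\om)\hat\om)(\Ww)\bigr).
\]
The second equality and (F1) show that \eqref{eq:weak} implies (1). Indeed,
$C_0(\hat\G)$ acts nondegenerately on $L^2(\G)$, so the functionals
$\lambda(\om)\hat\om$ are total in $L^1(\hat\G)$. Finally, if the norms
converge, (1) implies (7) by Theorem \ref{thm:main}.
\end{proof}

\begin{cor}[{\cite[Theorem 4.8]{RV}}]
If $\G$ is co-amenable, the weak operator, strong operator and strict
topologies agree on the positive-definite elements of $M(C_0(\G))$ of norm one.
\end{cor}

\begin{proof}
By \eqref{eq:pd}, these elements are the images of the states of $\hat A$ under
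$\hat\lambda$, and their weak operator convergence implies $w^*$-convergence of
the states. Theorem \ref{thm:equiv} for $\hat\G$ then gives strict convergence
in $M(C_0(\G))$. This in turn implies strong, hence weak, operator convergence.
\end{proof}

\section{Square roots of positive-definite functions}\label{sec:root}

Write $\hat M:=L^\infty(\hat\G)$ and $\N:=\N_{\hat\varphi}$, and let $\hat J$ be
the modular conjugation of $\hat\varphi$. A vector $\eta$ is \emph{right
bounded} if $m_\eta:\hat\Lambda(y)\mapsto y\eta$, $y\in\N$, is bounded. These are
the vectors $\hat J\hat\Lambda(z)$ with $z\in\N$, and then
$m_\eta=\hat Jz\hat J$. Those with $z\in\N\cap\N^*$ form the right Hilbert
algebra $\mathcal A'$ \cite[Chapters VI--VIII]{T}. Let $\mathcal P^\flat$ be the
cone of vectors $\zeta$ with $\ip{\zeta}{\hat\Lambda(y^*y)}\ge0$ for all
$y\in\N\cap\N^*$.

In \cite{RV}, the next theorem is deduced from Phillips's theory of integrable
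elements \cite{Phillips}. We use the Bochner theorem and a polar decomposition
instead, in the spirit of the classical proof. For the first step, compare Buss
and Meyer \cite[Theorem 3.8]{BM}.

\begin{thm}[{\cite[Theorem 2.10]{RV}}]
Let $\G$ be co-amenable.
\begin{enumerate}
\item If $x\in\N_\varphi$ is positive definite, there is
$\zeta\in\mathcal P^\flat$ with $x=\hat\lambda(\hat\om_\zeta)$ and
$\ip{\hat\Lambda(y)}{\Lambda(x)}=\ip{y\zeta}{\zeta}$ for all $y\in\N$. If also
$\Lambda(x)\in\mathcal A'$, then $\zeta\in\mathcal A'$ and
$\Lambda(x)=m_\zeta\zeta$.
\item If $0\le w\in\N$ and $\hat J\hat\Lambda(w)\in\Lambda(\N_\varphi)$, then
$w^{1/2}\in\N$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Write $x=\hat\lambda(\hat\mu)$ with $\hat\mu\in\hat A^*_+$, and
$\eta:=\Lambda(x)$. For $\rho\in L^1(\G)$ and $\om\in\I$, \eqref{eq:pd} and
\eqref{eq:xi} give
$\hat\mu(\Theta(\rho)\Theta(\om))=\ip{\lambda(\rho)\xi_\om}{\eta}$. So
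$b\hat\mu\in L^1(\hat\G)$ for $b\in\Theta(\I)$, and by density for all
$b\in\hat A$. Letting $b$ run through an approximate identity, we get
$\hat\mu\in L^1(\hat\G)$, say $\hat\mu=\hat\om_\theta$. The equality
$\ip{y\theta}{\theta}=\ip{\hat\Lambda(y)}{\eta}$ holds on the core $\lambda(\I)$
by \eqref{eq:pd}, hence for all $y\in\N$.

Define $T\hat\Lambda(y):=y\theta$ for $y\in\N$. The range of $T$ is dense in
$\hat M\theta$, and
\[
\ip{T\hat\Lambda(y)}{z\theta}=\ip{\hat\Lambda(z^*y)}{\eta}
=\ip{\hat\Lambda(y)}{z\eta}\qquad(\forall z\in\hat M).
\]
Thus $T^*z\theta=z\eta$, and $T^*$ vanishes on $(\hat M\theta)^\perp$, so $T$ is
closable. It commutes with $\hat M$, so its closure has polar decomposition
$u|T|$ with $u\in\hat M'$. Put $\zeta:=u^*\theta$. Then
$\hat\om_\zeta=\hat\om_\theta$ because $uu^*\theta=\theta$. Also
$y\zeta=|T|\hat\Lambda(y)$ for $y\in\N$, so
$\ip{\zeta}{\hat\Lambda(y^*y)}=\ip{|T|\hat\Lambda(y)}{\hat\Lambda(y)}\ge0$.

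If $\eta$ is right bounded, then $T^*T\hat\Lambda(y)=m_\eta\hat\Lambda(y)$, so
$T$ is bounded and $m_\zeta=|T|=m_\eta^{1/2}$. Hence
$\zeta=\hat J\hat\Lambda(z)$ with $z=\hat Jm_\eta^{1/2}\hat J\in\N$ positive.
Therefore $\zeta\in\mathcal A'$, and $\eta=T^*\theta=m_\zeta\zeta$.

(2) Let $\eta:=\hat J\hat\Lambda(w)=\Lambda(x)$, so that
$m_\eta=\hat Jw\hat J\ge0$. By the previous paragraph, it suffices to show that
$x$ is positive definite. For $\om\in\I\cap L^1_*(\G)$ we have
$(\om^**\om)(x^*)=\ip{\xi_\om}{m_\eta\xi_\om}\ge0$. Such $\om$ are
$\|\cdot\|_*$-dense in $L^1_*(\G)$ by the usual smearing with the scaling group
$\tau$. Indeed, let $\om_n$ be the average of $\om\circ\tau_t$ against a centered
Gaussian of variance $1/n$. The map $\om\mapsto\om_n$ is bounded from $L^1(\G)$
to $L^1_*(\G)$. It preserves $\I$, since $\tau$ scales $\varphi$ exponentially.
And for $\om\in L^1_*(\G)$ we have $\|\om_n-\om\|_*\to0$, since
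$(\om_n)^*=(\om^*)_n$.
\end{proof}

\section{Co-amenability of the dual}

The implication (5)$\Rightarrow$(1) below is proved in \cite{RV} by means of the
Krein--\v{S}mulian and bipolar theorems. We replace these by one explicit test
measure, chosen by the standard $C^*$-algebraic device
$b^*b\le\|b\|^2 1$. The other implications are essentially as in \cite{RV}.

\begin{thm}[{\cite[Theorem 5.2]{RV}}]
For co-amenable $\G$, the following are equivalent:
\begin{enumerate}
\item $\hat\G$ is co-amenable;
\item each positive-definite element is a strict limit of a bounded net in
$\hat\lambda(L^1(\hat\G)_+)\cap\N_\varphi$;
\item each positive-definite element is a strict limit of a bounded net in
$\hat\lambda(L^1(\hat\G)_+)$;
\item $\mu(x^*)\ge0$ if $x$ is positive definite, $\mu\in C_0(\G)^*$ and
$\lambda(\mu)\ge0$;
\item $\mu(1)\ge0$ if $\mu\in C_0(\G)^*$ and $\lambda(\mu)\ge0$.
\end{enumerate}
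\end{thm}

\begin{proof}
Assume (1), so $\hat A=C_0(\hat\G)$. The states $\hat\om_\zeta$ with $\zeta$
right bounded are norm dense in the normal states, hence $w^*$-dense in the
states of $\hat A$. They belong to $\hat\I$, as
$|\hat\om_\zeta(y^*)|\le\|m_\zeta\|\|\hat\Lambda(y)\|$. So (2) follows from the
Bochner theorem and Theorem \ref{thm:equiv} for $\hat\G$. Trivially
(2)$\Rightarrow$(3). The identity
$\mu(\hat\lambda(\hat\om)^*)=\hat\om(\lambda(\mu))$ for
$\hat\om\in L^1(\hat\G)_+$ gives (3)$\Rightarrow$(4), and taking $x=1$ gives
(4)$\Rightarrow$(5).

Assume (5), and let $\om\in L^1_*(\G)$. The measure
$\mu:=\|\lambda(\om)\|^2\epsilon-\om^**\om$ satisfies $\lambda(\mu)\ge0$, so
$|\om(1)|\le\|\lambda(\om)\|$. Hence $\lambda(\om)\mapsto\om(1)$ extends to a
character $\hat\epsilon$ of $C_0(\hat\G)$. Since $\hat\lambda(\hat\epsilon)=1$
and $\hat\lambda$ is injective, $\hat\epsilon$ is a unit for $C_0(\hat\G)^*$.
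\end{proof}

\section{Separation from compact quantum subgroups}\label{sec:sep}

Let $\HH$ be a compact quantum subgroup of $\G$, given by a surjective
$*$-homomorphism $\Phi:A\to C^{\mathrm u}(\HH)$ that intertwines the
co-multiplications. There is a nondegenerate $*$-homomorphism
$\hat\Phi:c_0(\hat\HH)\to M(\hat A)$ with
$(\Phi\otimes\id)(\WW)=(\id\otimes\hat\Phi)(\WW_\HH)$ \cite{MRW}. Thus
$\Theta(\rho\circ\Phi)=\hat\Phi(\lambda_\HH(\rho))$ for
$\rho\in C^{\mathrm u}(\HH)^*$.

The following is \cite[Theorem 6.5]{RV} without its hypothesis (6.2). Identities
like the one in that hypothesis have since been studied in connection with
group-like projections (see \cite{KKS}), and we claim no priority for the
unconditional statement. The first and last steps of the proof follow
\cite{RV}; a domination argument takes the place of the hypothesis.

\begin{thm}
Let $\mu$ be a state of $A$ with
$\Theta(\mu)\notin\hat\Phi(\ell^\infty(\hat\HH))$. Then there is
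$\hat\om\in\hat A^*_+$ such that $f:=(\id\otimes\hat\om)(\WW)$ satisfies
$\Phi(f)=1$ and $\mu(f)\ne1$.
\end{thm}

\begin{proof}
Suppose not. Let $h$ be the Haar state of $C^{\mathrm u}(\HH)$. Then
$q_0:=\lambda_\HH(h)$ is the projection belonging to the trivial representation,
and $\WW_\HH(1\otimes q_0)=1\otimes q_0$. Represent $\hat A$ faithfully and
nondegenerately. For a unit vector $\zeta$ in the range of $\hat\Phi(q_0)$, the
choice $\hat\om=\om_\zeta$ gives $\Phi(f)=1$. Hence
$\ip{\Theta(\mu)\zeta}{\zeta}=\mu(f)=1$, and so $\Theta(\mu)\zeta=\zeta$. Thus
$\Theta(\mu)\hat\Phi(q_0)=\hat\Phi(q_0)$, which means that
$\mu*(h\circ\Phi)=h\circ\Phi$.

If $0\le\rho\le Ch$ for some $C$, it follows that
$0\le\mu*(\rho\circ\Phi)\le Ch\circ\Phi$. So $\mu*(\rho\circ\Phi)$ vanishes on
$\ker\Phi$ and factors through $\Phi$. Applying $\Theta$, we get
$\Theta(\mu)\hat\Phi(\lambda_\HH(\rho))\in\hat\Phi(\ell^\infty(\hat\HH))$. Such
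$\rho$ include the $\om_{b\Omega}$, where $b\in L^\infty(\HH)'$ and $\Omega$ is
the GNS vector of $h$, and these are total in $L^1(\HH)$. Consequently
$\Theta(\mu)\hat\Phi(c_0(\hat\HH))\subseteq\hat\Phi(\ell^\infty(\hat\HH))$.

For each minimal central projection $q\in c_0(\hat\HH)$ we can therefore write
$\Theta(\mu)\hat\Phi(q)=\hat\Phi(z_q)$, with $z_q$ a contraction in the matrix
algebra $qc_0(\hat\HH)$. Nondegeneracy of $\hat\Phi$ gives
$\Theta(\mu)=\hat\Phi(\sum_qz_q)$, a contradiction.
\end{proof}

\end{document}
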